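\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\cost}{\mathfrak c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Almost global existence for NLS down to the critical regularity]{Almost global existence for some nonlinear Schr\"odinger equations on $\T^d$ down to the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

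\begin{abstract}
We study small solutions of the Schr\"odinger equation on $\T^d$ with nonlinearity $\pm|u|^{2p}u$ and a bounded Fourier multiplier. For suitable multipliers and data of size $\eps$ in $H^{s_0}$, $s_0>d/2$, Bernier and Gr\'ebert controlled all the Sobolev norms up to the time $\exp\big(\frac{|\log\eps|^2}{4\log|\log\eps|}\big)$. We extend this result to every positive $s_0\geq\frac d2-\frac1p$. This range includes the scaling-critical exponent, below which the result fails for every multiplier. Above the critical exponent we lengthen the time to $\exp(c|\log\eps|^2)$, for almost every multiplier in their random model. With sparser multipliers and an arbitrarily small loss of derivatives, we reach a doubly exponential time. The proof rests on a Birkhoff normal form for the time-$2\pi$ map of the equation.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

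\section{Introduction}
Waves on a torus do not decay, and the conservation laws of a dispersive equation control only a few of its Sobolev norms. It is therefore natural to ask how long a small solution remains small, and how much regularity is needed to go beyond the time given by the local theory. We study these questions for the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu=-\Delta u+V*u+\sigma|u|^{2p}u,\qquad u(0)=u^{(0)},
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$. Here $d,p\geq1$ are integers, $\sigma=\pm1$, and $V\in\ell^\infty(\Z^d;\R)$ acts on Fourier coefficients by $(V*u)_k=V_ku_k$. The scaling-critical exponent is
$$
s_c=\frac d2-\frac1p .
$$
It is positive unless $(d,p)\in\{(1,1),(1,2),(2,1)\}$. By a solution in $C^0(I;H^{s_0})$ we mean a limit, in this space, of smooth solutions. For $s_0>d/2$ this is the usual notion.

Bernier and Gr\'ebert \cite{BG25} found multipliers for which \eqref{NLS} is almost globally well posed in $H^{s_0}$ for all $s_0>d/2$. Our first result goes down to $s_c$.

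\begin{theorem}\label{th-main}
There is a set $\mathcal V\subset\ell^\infty(\Z^d;\R)$, containing multipliers of arbitrarily small norm, with the following property. Let $V\in\mathcal V$, $s_0\geq s_c$ and $s_0>0$. There are $\eps_0,c>0$ such that, if $\eps:=\|u^{(0)}\|_{H^{s_0}}\leq\eps_0$, then \eqref{NLS} has a unique solution $u\in C^0([-T_\eps,T_\eps];H^{s_0})$, where
$$
T_\eps=\exp\Big(\frac{|\log\eps|^2}{4\log|\log\eps|}\Big)\quad\text{if } s_0=s_c,\qquad\quad T_\eps=\exp\big(c|\log\eps|^2\big)\quad\text{if } s_0>s_c.
$$
For every $s\geq0$ such that $u^{(0)}\in H^s$, this solution is continuous in $H^s$ and
\begin{equation}\label{eq:main}
\|u(t)\|_{H^s}\leq C_s\|u^{(0)}\|_{H^s}\qquad\text{for }|t|\leq T_\eps,
\end{equation}
where $C_s$ depends only on $s,s_0,d,p$.
\end{theorem}

The condition $s_0\geq s_c$ cannot be relaxed, whatever the multiplier. This follows from a classical norm inflation argument \cite{CCT}, which we recall at the end of the paper.

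\begin{proposition}\label{prop:sharp}
Let $V\in\ell^\infty(\Z^d;\R)$ and $0\leq s_0<s_c$. There are smooth solutions $u^n$ of \eqref{NLS} and times $t_n\to0$ such that $\|u^n(0)\|_{H^{s_0}}\to0$ and $\|u^n(t_n)\|_{H^1}/\|u^n(0)\|_{H^1}\to\infty$.
\end{proposition}

Our second result concerns random multipliers. Let $B_0=\{|k|<2\}$ and $B_n=\{2^n\leq|k|<2^{n+1}\}$, $n\geq1$, be the dyadic blocks of $\Z^d$. We gather them into groups by means of integers $0=a_0<a_1<\cdots$, and we denote by $j(n)$ the index such that $a_{j(n)}\leq n<a_{j(n)+1}$. We consider the multipliers
\begin{equation}\label{eq:V}
V_k=X_{j(n)}\quad\text{for }k\in B_n,\qquad\quad X_j\in[0,\beta_j],\qquad 1\geq\beta_0\geq\beta_1\geq\cdots>0 .
\end{equation}

\begin{theorem}\label{th-random}
Let the $X_j$ be independent and uniformly distributed in $[0,\beta_j]$, and let $s_0>\max(s_c,0)$. There is $c=c(d,p,s_0)>0$ and, almost surely, there is $\eps_0>0$ such that the following holds. If $\eps:=\|u^{(0)}\|_{H^{s_0}}\leq\eps_0$, then \eqref{NLS} has a unique solution $u\in C^0([-T_\eps,T_\eps];H^{s_0})$, where
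\begin{enumerate}[(i)]
\item $T_\eps=\exp(cL|\log\eps|^2)$, if $a_j=Lj$ for an integer $L\geq1$ and $\inf_j\beta_je^{\sqrt j}>0$;
\item $T_\eps=\eps^{-c/\alpha}$, if $a_j=j$ and $\inf_j\beta_j2^{\alpha j}>0$ for some $\alpha>0$;
\item $T_\eps=\exp\exp\Big(c\sqrt{\frac{|\log\eps|}{\log|\log\eps|}}\Big)$, if $a_j=j\lceil e^{j/\log(j+2)}\rceil$ and $\inf_j\beta_j>0$.
\end{enumerate}
Let $s\geq0$ be such that $u^{(0)}\in H^s$. In cases (i) and (ii), \eqref{eq:main} holds, with $C_s$ depending also on $L$. In case (iii), for every $\theta>0$,
\begin{equation}\label{eq:loss}
\|u(t)\|_{H^{s-\theta}}+\langle t\rangle^{-\theta}\|u(t)\|_{H^s}\leq C_{s,\theta}\|u^{(0)}\|_{H^s}\qquad\text{for }|t|\leq T_\eps .
\end{equation}
\end{theorem}

\begin{remark}
The model of \cite{BG25} is case (i) with $L=1$ and $\beta_j=(2\pi)^{-d/2}$. For these same potentials we thus improve both the regularity and the time.
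\end{remark}

\subsection{Context and related results}
Birkhoff normal forms give stability over times $\eps^{-r}$ in $H^s$ when $s$ is large with respect to $r$ \cite{BG06}, and over longer times for analytic or Gevrey data \cite{FG13,BMP20}. The time $\exp(c|\log\eps|^2/\log|\log\eps|)$ is a benchmark in this subject. It appears for lattices with short-range couplings in \cite{BFG88}, and Bourgain suggested it as the optimal time in the analytic setting \cite[(2.14)]{Bou04b}. Yu and Li \cite{YL} recently obtained it for Gevrey data on the circle, and showed that it is sharp within a class of possibly nonlocal equations. Bernier and Gr\'ebert \cite{BG25} reached it in a fixed Sobolev space, thanks to their idea of taking $V$ constant on dyadic blocks. To our knowledge, theirs was the best result of the form \eqref{eq:main}, both in time and in regularity. Theorem \ref{th-random} shows that the benchmark can be exceeded for such multipliers.

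Below $d/2$ one has to use dispersion. The local theory in $H^{s_c}(\T^d)$ goes back to Herr, Tataru and Tzvetkov \cite{HTT}; see also \cite{Wang,KV,KK}. Strichartz estimates were combined with normal forms by Bourgain \cite{Bou04a,Bou04b}, and by Bernier, Gr\'ebert and Robert \cite{BGR}, who control the low actions of the quintic equation in $H^s(\T)$, $s>2/5$. The latter authors suggest that a normal form in space-time function spaces should give better results. Their bound on the Sobolev norm itself is polynomial in time, as are the bounds known in the energy-critical case (see \cite{Zhu}). When $s_c>1$, no conservation law controls the critical norm, so that the existence of the solution up to $T_\eps$ is already an issue.

Some assumption on $V$ is needed. For the cubic equation on $\T^2$ with $V=0$, small solutions can grow by an arbitrary factor \cite{CKSTT}, and a recent preprint of Chen \cite{Chen} constructs unbounded ones. Growth by an arbitrary factor persists when $V$ decays fast enough \cite{Gua14}.

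Several questions remain open. It is conjectured in \cite{BG25} that the theorem of that paper holds for some polynomially decaying multipliers. We obtain only part of this: case (i) allows the decay $\exp(-\sqrt{\log|k|})$, and case (ii) gives any prescribed polynomial time with the decay $|k|^{-\alpha}$, for $\alpha$ small. We do not prove that our times are optimal for the dynamics (but see Remark \ref{rem:pigeon}). The set $\mathcal V$ is negligible for the law of Theorem \ref{th-random}, and we make no almost sure claim at $s_0=s_c$. Finally, we do not treat $s_0\leq0$ in the three cases where $s_c\leq0$.

\subsection{Ideas of the proof}
From \cite{BG25} we take the block multipliers, the use of the masses of the blocks as almost conserved quantities, and the change of weight at very high frequency. We add two ingredients.

First, we normalize a map instead of the Hamiltonian. For $s_0\leq d/2$ the nonlinearity is unbounded on $H^{s_0}$, but the flow is analytic near the origin. Since $e^{2\pi i\Delta}=\id$, the flow at time $2\pi$ is a small perturbation of the map which rotates the $j$-th group of blocks by the angle $2\pi X_j$. Dispersion is used only once, to estimate this perturbation. The normal form then follows from a fixed point argument in a Lie algebra of bounded vector fields. Normal forms and Hamiltonian interpolation of symplectic maps are classical; see \cite{BeGi,FGP}.

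Second, we attach to each monomial a \emph{cost}, which is subadditive under composition and with respect to which the monomials decay exponentially. Only the cheap monomials have to be removed. Above $s_c$ the cost is roughly the sum of all the dyadic indices except the two largest, in the spirit of the weights of \cite{Bou05,BMP20}. Counting the small divisors of cost at most $R$ is then a partition problem. It gives $e^{C\sqrt R}$ for dyadic blocks, so that we can take $R\simeq|\log\eps|^2$, and much less for sparse groups. At $s_c$ there is no gain at high frequency, but a block interacts mostly with its neighbours and with the lowest blocks, much as in the lattices of \cite{BFG88}. We then need a non-resonance condition which is uniform in the scale, and we obtain it by choosing the $X_j$ one after the other.

\medskip\noindent{\bf Notation.}
We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $d$, $p$, $s_0$ and the exponent $s_1$ fixed below. Subscripts indicate further dependencies. The letter $\delta$ denotes small positive constants of the same kind. We set $(u,v)=\Re\sum_k u_k\overline{v_k}$, and $\|x\|_\Z$ is the distance from $x$ to $\Z$.

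\section{Hamiltonian formalism and Birkhoff normal form for the period map}\label{sec:NF}
In this section $V$ is any multiplier of the form \eqref{eq:V}, and $s_1>0$ is fixed with $s_1\geq s_c$. We speak of the \emph{critical case} if $s_1=s_c$ and of the \emph{subcritical case} otherwise.

\subsection{Functional setting}
Let $E_n\subset L^2(\T^d)$ be the space of functions with frequencies in $B_n$, and let $P_n$ be the orthogonal projection on $E_n$. We identify a function of $t\in[0,2\pi)$ with its periodic extension. For right-continuous $f:\T\to\mathbb C$ and $w:\T\to L^2(\T^d)$ we set
$$
\|f\|_{\rm var}=\sup|f|+\sup_{t_0<\dots<t_J\leq t_0+2\pi}\Big(\sum_{i}|f(t_i)-f(t_{i-1})|^2\Big)^{1/2},\qquad
\|w\|_Y^2=\sum_{k\in\Z^d}\|e^{it|k|^2}w_k\|_{\rm var}^2 .
$$
Up to equivalence, this is the norm $Y^0$ of \cite{HTT}. We denote by $Y_n$ the space of $E_n$-valued functions with finite $Y$ norm.

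We use two known estimates. The first is the scale-invariant Strichartz estimate of Bourgain--Demeter and Killip--Vi\c san (\cite{BD}, \cite[Theorem 1.1 and \S1.1]{KV}). If the frequencies of $w$ lie in a cube of side $N\geq1$, then
\begin{equation}\label{eq:Str}
\|w\|_{L^b(\T\times\T^d)}\lesssim_bN^{\kappa(b)}\|w\|_Y,\qquad\kappa(b):=\frac d2-\frac{d+2}b,\qquad b_*:=\frac{2(d+2)}d<b\leq\infty .
\end{equation}
The second is the duality estimate \cite[Proposition 2.11]{HTT}. For $f\in L^1([0,2\pi);E_n)$,
\begin{equation}\label{eq:dual}
\Big\|\int_0^te^{i(t-t')\Delta}f(t')\,\dd t'\Big\|_Y\lesssim\sup_{v\in Y_n,\ \|v\|_Y\leq1}\Big|\int_{\T\times\T^d}f\,\overline v\Big| .
\end{equation}
We also have the elementary bounds
\begin{equation}\label{eq:elem}
\|e^{ixt}w\|_Y\lesssim\langle x\rangle\|w\|_Y\quad(x\in\R),\qquad\quad\|f(\cdot+h)-f\|_{L^2(\T)}\lesssim|h|^{1/2}\|f\|_{\rm var}.
\end{equation}
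For the last one, sum the squared increments along $t+h\N$ and integrate over $t\in[0,h]$.

The next lemma is a variant of the multilinear estimates of \cite{HTT,Wang}, and its proof follows their orthogonality argument.

\begin{lemma}\label{lem:multi}
Let $\mu_1\geq\dots\geq\mu_{2p+2}$, $N_i=2^{\mu_i}$, $w_i\in Y_{\mu_i}$ and $\widetilde w_i\in\{w_i,\overline{w_i}\}$. Then
$$
\Big|\int_{\T\times\T^d}\prod_i\widetilde w_i\Big|\lesssim\Gamma^\delta\prod_{i\geq3}N_i^{s_1}\prod_i\|w_i\|_Y,
$$
where $\Gamma=N_{2p+2}/N_1+1/N_3$ in the critical case and $\Gamma=1/N_3$ in the subcritical case. In the subcritical case one can take $\Gamma=1/N_1$ if $w_1$ and $w_2$ are both conjugated or both unconjugated.
\end{lemma}

\begin{proof}
\emph{Step 1: H\"older's inequality.} Split the frequencies of $w_1$ and $w_2$ into cubes of side $N_3$. Each cube of one function interacts with $O(1)$ cubes of the other, and $\|\cdot\|_Y^2$ is additive over disjoint sets of frequencies. By Cauchy--Schwarz, we may thus assume that each $w_i$ has its frequencies in a cube of side $O(M_i)$, where $M_i=\min(N_i,N_3)$. We normalize $\|w_i\|_Y=1$. For finite exponents $b_i>b_*$ with $\sum1/b_i\leq1$, \eqref{eq:Str} bounds the integral by a constant times
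$$
K:=\prod_iM_i^{\kappa(b_i)} .
$$
If $s_c\leq0$, then $2p+2\leq b_*$, and we take all the $b_i$ so close to $b_*$ that $K\leq N_3^{s_1/2}$. If $s_c>0$, that is $pd>2$, we take $b_i=b$ slightly larger than $p(d+2)$ for $i\geq4$, and we determine $b_1=b_2=b_3$ by $\sum1/b_i=1$. This choice is admissible because $p(d+2)>b_*$ and $0<1-\frac{2p-1}{p(d+2)}<\frac3{b_*}$. We have $\kappa(b)>s_c$ and $\sum\kappa(b_i)=2ps_c$, so
\begin{equation}\label{eq:K}
K=\prod_{i\geq3}N_i^{s_c}\prod_{i\geq4}\Big(\frac{N_i}{N_3}\Big)^{\kappa(b)-s_c}\leq\Big(\frac{N_{2p+2}}{N_3}\Big)^\delta\prod_{i\geq3}N_i^{s_c}.
\end{equation}
In the subcritical case, both choices give $K\leq N_3^{-\delta}\prod_{i\geq3}N_i^{s_1}$. This is the estimate with $\Gamma=1/N_3$.

\emph{Step 2: large modulations.} Let $\lambda=(N_1/N_3)^{1/2}$. We may assume that $\lambda$ is large, since otherwise Step 1 gives all the claims. Let $Q$ be the operator which convolves each $e^{it|k|^2}w_k$ with the Fej\'er kernel of degree $\lceil\lambda N_3^2\rceil$. It is a contraction of $Y$, and \eqref{eq:elem} gives
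$$
\|(1-Q)w_i\|_{L^2}\lesssim\lambda^{-1/2}N_3^{-1}\leq\lambda^{-1/2}M_i^{\kappa(2)} .
$$
Interpolating with the case $b=\infty$ of \eqref{eq:Str}, we get $\|(1-Q)w_i\|_{L^{b_i}}\lesssim\lambda^{-1/b_i}M_i^{\kappa(b_i)}$. So we can replace every $w_i$ by $Qw_i$, with an error $O(\lambda^{-\delta}K)$.

\emph{Step 3: small modulations.} After this replacement, integration in time shows that frequencies $k_1,k_2$ of $w_1,w_2$ contribute only if
$$
\big||k_1|^2\pm|k_2|^2\big|\lesssim\lambda N_3^2=\lambda^{-3}N_1^2 .
$$
The sign is $+$ when $w_1$ and $w_2$ are both conjugated or both unconjugated. In that case the integral vanishes, which proves the last assertion of the lemma.

In the remaining case we have $||k_1|-|k_2||\lesssim M:=\max(1,N_3/\lambda)$. Arguing as in Step 1, we may then assume that the frequencies of $w_1$ also lie in a spherical shell of thickness $M$. Such a shell has $O(MN_3^{d-1})$ lattice points in a cube of side $N_3$. Indeed, in the region where a given coordinate is the largest in modulus, each line in that direction contains $O(M)$ of them. Hence $\|Qw_1\|_{L^\infty}\lesssim(M/N_3)^{1/2}N_3^{d/2}$. Interpolating with \eqref{eq:Str} for an exponent in $(b_*,b_1)$, we gain a factor $(M/N_3)^\delta$ in $L^{b_1}$. Altogether, the original integral is $O((\lambda^{-1}+N_3^{-1})^\delta K)$. With \eqref{eq:K}, this gives the critical estimate.
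\end{proof}

\subsection{A class of power series}
Let $q$ be odd, $n\in\N$ and $\bn=(n_1,\dots,n_q)\in\N^q$. A \emph{monomial} with output $n$ and inputs $\bn$ is a map $F_{n,\bn}:E_{n_1}\times\dots\times E_{n_q}\to E_n$ which is linear in the odd slots, antilinear in the even slots, and commutes with the translations of $\T^d$. We denote its operator norm by $\|F_{n,\bn}\|$. It sends the frequencies $k_1,\dots,k_q$ to $k_1-k_2+\dots+k_q$, so it vanishes unless
\begin{equation}\label{eq:mom}
n\leq\max\bn+1+\log_2q .
\end{equation}
A \emph{series} is a formal sum
$$
F(u)=\sum_{q\text{ odd}}\ \sum_{n\in\N,\ \bn\in\N^q}F_{n,\bn}(P_{n_1}u,\dots,P_{n_q}u).
$$
The coefficients are unique once they are symmetrized over the permutations of the slots which preserve parity. We always do so, and this does not increase the norms below. We will also use series in which $Y_n$ replaces $E_n$ at the source or at the target.

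\begin{definition}[cost and norms]
The cost of a monomial is
$$
\cost(n,\bn)=\begin{cases}\displaystyle\max_i\ \mathrm{dist}(n_i,\{0,n\})&\text{in the critical case,}\\[2mm]
\displaystyle\min_{i\text{ odd}}\Big(|n-n_i|+\sum_{l\neq i}n_l\Big)&\text{in the subcritical case.}\end{cases}
$$
Given $\eta>0$, to be fixed in Proposition \ref{prop:period}, we set
$$
W(n,\bn)=2^{s_1(\max(n,\bn)-\sum_in_i)+\eta\,\cost(n,\bn)},\qquad|F|_q=\sup_n\sum_{\bn\in\N^q}W(n,\bn)\|F_{n,\bn}\| .
$$
The majorant of $F$ is $\underline F(x)=\sum_q|F|_qx^q$, and $\|F\|_\rho=\underline F(\rho)/\rho$.
\end{definition}

In both cases $\underline{\id}(x)=x$ and $\cost(n,\bn)\geq(\max\bn-n)_+$. In the subcritical case, moreover,
\begin{equation}\label{eq:sumn}
n_1+\dots+n_q\leq n+\cost(n,\bn).
\end{equation}

\begin{lemma}[composition]\label{lem:comp}
Substitute series $G_1,\dots,G_q$ in the slots of the part of degree $q$ of $F$. The majorant of the result is bounded, coefficient by coefficient, by $|F|_q\,\underline{G_1}\cdots\underline{G_q}$. In particular, the majorants of $F\circ G$ and $\dd F\,G$ are bounded by $\underline F\circ\underline G$ and $\underline F'\,\underline G$.
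\end{lemma}

\begin{proof}
Let $\bn''$ be obtained from $\bn$ by replacing $n_i$ by a list $\bn'$ of odd length. It suffices to prove that $W(n,\bn'')\leq W(n,\bn)W(n_i,\bn')$. For the coefficient of $s_1$, this amounts to
$$
\max(n,\bn'')+n_i\leq\max(n,\bn)+\max(n_i,\bn'),
$$
which holds because both terms on the right are at least $n_i$. It remains to see that $\cost(n,\bn'')\leq\cost(n,\bn)+\cost(n_i,\bn')$. In the critical case this follows from
$$
\mathrm{dist}(n'_l,\{0,n\})\leq\mathrm{dist}(n'_l,\{0,n_i\})+\mathrm{dist}(n_i,\{0,n\}).
$$
In the subcritical case, fix a minimizing slot for $\cost(n,\bn)$. If it is not $i$, keep it and apply \eqref{eq:sumn} to $(n_i,\bn')$. If it is $i$, use a minimizing slot for $\cost(n_i,\bn')$, which is an odd slot of $\bn''$, and the triangle inequality.
\end{proof}

If $x=\|u\|_{H^{s_1}}$, the norms of the terms of $P_nF(u)$ add up to at most $2^{-ns_1}\underline F(x)$. Hence formal identities between compositions can be evaluated at $u$ whenever the composed majorants are finite at $x$. The same norm also controls all the Sobolev norms.

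\begin{lemma}[tame estimates]\label{lem:tame}
Let $\|F\|_\rho<\infty$, and assume that the monomials of $F$ have degree $>r$ and cost $\geq D$, where $r,D\geq0$. If $s\geq0$, $u\in H^s$ and $\|u\|_{H^{s_1}}\leq\rho/2$, then
$$
\|F(u)\|_{H^s}\lesssim_s2^{-\eta D/2}\Big(\frac{2\|u\|_{H^{s_1}}}\rho\Big)^r\|F\|_\rho\|u\|_{H^s},
$$
and $F$ is continuous on this set for the norm of $H^s\cap H^{s_1}$. For a series with values in the spaces $Y_n$, the same holds with $(\sum_n4^{ns}\|P_nF(u)\|_Y^2)^{1/2}$ on the left.
\end{lemma}

\begin{proof}
Let $F^{q,i}$ be the sum of the monomials of degree $q$ whose largest input first occurs in the slot $i$. By \eqref{eq:mom} and the definition of $W$,
$$
\|P_nF^{q,i}(u^1,\dots,u^q)\|_{L^2}\leq2^{-\eta D/2}|F|_q\prod_{l\neq i}\|u^l\|_{H^{s_1}}\sum_{n'\geq n-1-\log_2q}2^{-\eta(n'-n)_+/2}\|P_{n'}u^i\|_{L^2}.
$$
We multiply by $2^{ns}$ and apply Young's inequality in $n$. This gives
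$$
\|F^{q,i}(u^1,\dots,u^q)\|_{H^s}\lesssim_sq^{s+1}2^{-\eta D/2}|F|_q\|u^i\|_{H^s}\prod_{l\neq i}\|u^l\|_{H^{s_1}} .
$$
We now sum over $i\leq q$ and $q>r$, using $q^{s+2}\lesssim_s2^{q-1}$. The series converges locally uniformly, which gives the continuity.
\end{proof}

Let $F$ be a polynomial series without linear part such that $\|F\|_\rho\leq1/10$. Its flow is the Lie series $\phi_F^t=\sum_l\frac{t^l}{l!}D_F^l\id$, where $D_FG=\dd G\,F$. By Lemma \ref{lem:comp}, it is majorized term by term by the flow at time $|t|$ of the scalar equation $\dot x=\underline F(x)$. Since $\underline F(x)\leq x/10$ on $[0,\rho]$, we get
\begin{equation}\label{eq:flow}
\underline{\phi_F^t}(x)\leq e^{1/10}x\qquad\text{for }|t|\leq1,\quad0\leq x\leq9\rho/10 .
\end{equation}
By Lemma \ref{lem:tame}, if $u\in H^s$ and $\|u\|_{H^{s_1}}/\rho$ is small, then $v(t)=\phi^t_F(u)$ solves $\dot v=F(v)$ in $H^s$ and $\|v(t)\|_{H^s}\lesssim_s\|u\|_{H^s}$.

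We use the symplectic form $(i\,\cdot,\cdot)$. A series $F$ is \emph{Hamiltonian} if $F(u)_k=i\partial_{\overline{u_k}}H(u)$ for a real formal series $H$, or equivalently if $(i\,\dd F(u)v,w)$ is symmetric in $v,w$. Such identities, like the one defining symplectic series, are understood degree by degree on trigonometric polynomials, where all sums are finite. The \emph{charge} of a monomial is the vector
$$
m=e_{j(n)}-e_{j(n_1)}+e_{j(n_2)}-\dots-e_{j(n_q)},
$$
where $(e_j)$ is the canonical basis of the finitely supported sequences. Note that $\sum_jm_j=0$. In the corresponding terms of $H$, $m_j$ is the number of factors $\overline{u_k}$ minus the number of factors $u_k$ in the $j$-th group of blocks. This has two consequences for a Hamiltonian series $F$.
\begin{enumerate}[(H1)]
\item If each monomial is multiplied by $f(m)$, where $f(-m)=\overline{f(m)}$, the series remains Hamiltonian.
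\item If all the charges vanish, then $(gv,F(v))=0$ for every real Fourier multiplier $g$ which is constant on each group.
\end{enumerate}
When $|g(k)|\lesssim\langle k\rangle^{2s}$, (H2) extends by density to the functions $v$ allowed in Lemma \ref{lem:tame}.

\subsection{The period map}
Let $\Lambda$ be the Fourier multiplier $e^{-2\pi iV}$.

\begin{proposition}\label{prop:period}
There are $\eta,\rho_0>0$, depending only on $d,p,s_1$, and a symplectic series $\Psi$ with linear part $\id$, such that
$$
\|\Psi-\id\|_\rho\lesssim\rho^2\qquad\text{for }\rho\leq\rho_0
$$
and the following holds. If $s\geq0$, $u^{(0)}\in H^s$ and $\|u^{(0)}\|_{H^{s_1}}<\rho_0/2$, then \eqref{NLS} has a unique solution in $C^0([0,2\pi];H^s\cap H^{s_1})$. It depends continuously on $u^{(0)}\in H^s\cap H^{s_1}$, and
$$
u(2\pi)=\Lambda\Psi(u^{(0)}),\qquad\quad\sup_{0\leq t\leq2\pi}\|u(t)\|_{H^s}\lesssim_s\|u^{(0)}\|_{H^s}.
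$$
\end{proposition}

\begin{proof}
For $w=e^{itV}u$, Duhamel's formula reads $w=e^{it\Delta}u^{(0)}+\mathcal D(w)$, where
$$
\mathcal D_{n,\bn}(w_1,\dots,w_{2p+1})=-i\sigma\int_0^te^{i(t-t')\Delta}e^{it'm\cdot X}P_n(w_1\overline{w_2}\cdots w_{2p+1})\,\dd t' .
$$
We view $\mathcal D$ as a series on the spaces $Y_n$. Let $\mu_1\geq\dots\geq\mu_{2p+2}$ be the rearrangement of $(n,\bn)$. The monomial vanishes unless $\mu_1-\mu_2\lesssim1$. By \eqref{eq:dual}, \eqref{eq:elem} and Lemma \ref{lem:multi},
\begin{equation}\label{eq:vertex}
2^{s_1(\mu_1-\sum_in_i)}\|\mathcal D_{n,\bn}\|\lesssim\Gamma^\delta\,2^{-s_1(\mu_1-n)} .
\end{equation}
We claim that the right-hand side is $O(2^{-2\eta\cost(n,\bn)})$ if $\eta$ is small. In the critical case this follows from
$$
\cost(n,\bn)\leq(\mu_1-n)+\min(\mu_1-\mu_{2p+2},\mu_3)+O(1).
$$
Indeed, every input is within $\mu_1-\mu_{2p+2}$ of $n$, and it is either at most $\mu_3$ or equal to $\mu_1+O(1)$. In the subcritical case there are three possibilities.
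\begin{itemize}
\item The two largest indices are the output and an odd input. Then $\cost\leq2p\mu_3+O(1)$ and $\Gamma=2^{-\mu_3}$.
\item They are the output and an even input. Both are conjugated in \eqref{eq:dual}, so $\Gamma=2^{-\mu_1}$.
\item The output is not one of them. Then $n\leq\mu_3$, and the right-hand side of \eqref{eq:vertex} is $O(2^{-\delta\mu_1})$.
\end{itemize}
In the last two cases we conclude with $\cost\leq(2p+1)\mu_1$. This proves the claim. For fixed $n$, at most $(3D+2)^{2p+1}$ lists $\bn$ have cost $\leq D$. Hence $|\mathcal D|_{2p+1}\lesssim1$.

We solve Duhamel's equation degree by degree. By Lemma \ref{lem:comp}, the resulting series $u^{(0)}\mapsto w$ is majorized by the solution $y(x)=x+O(x^{2p+1})$ of $y=x+Cy^{2p+1}$, which is analytic near $0$. We define $\Psi$ by taking the limit of $w(t)$ as $t\uparrow2\pi$. Since $e^{2\pi i\Delta}=\id$, the bound on $\Psi-\id$ follows. Lemma \ref{lem:tame} gives the convergence of the series in $C^0([0,2\pi];H^s\cap H^{s_1})$, the $H^s$ bound and the continuous dependence. For smooth data the sum is the smooth solution, so existence and uniqueness follow by continuity.

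Finally, on given trigonometric polynomials and up to a given degree, $\Lambda\Psi$ coincides with the flow of a large enough Galerkin truncation of \eqref{NLS}. This is a finite-dimensional Hamiltonian flow, so $\Psi$ is symplectic.
\end{proof}

\subsection{Birkhoff normal form}

\begin{theorem}\label{thm:NF}
Let $\eps$ be small enough, depending on $d,p,s_1$. Let $\rho=\eps^{1/3}$ and let $r$ be odd, $3\leq r\leq\eps^{-1/20}$. There are Hamiltonian polynomials $\chi,Z$ with degrees in $[3,r]$ and $\|\chi\|_\rho,\|Z\|_\rho\leq1/10$ such that:
\begin{enumerate}[(a)]
\item the charge of every nonzero monomial of $Z$ satisfies $\|m\cdot X\|_\Z<\eps^{3/5}$;
\item if $s\geq0$, $u\in H^s$ and $\|u\|_{H^{s_1}}\leq\eps^{9/10}$, then $\tau:=\phi^1_\chi$ satisfies
\begin{gather}
\|u\|_{H^s}\lesssim_s\|\tau(u)\|_{H^s}\lesssim_s\|u\|_{H^s},\label{eq:equiv}\\
\|\tau(\Lambda\Psi(u))-\Lambda\phi_Z^1(\tau(u))\|_{H^s}\lesssim_s\eps^{r/2}\|u\|_{H^s}.\label{eq:rem}
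\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two steps we discard all terms of degree $>r$. Let $\mathfrak g$ be the real Banach space of Hamiltonian polynomials with degrees in $[3,r]$, with the norm $\|F\|:=2r\|F\|_\rho$. It is a nilpotent Lie algebra, and $\|[F,G]\|\leq\|F\|\|G\|$ by Lemma \ref{lem:comp}.

\emph{Step 1: the logarithm of $\Psi$.} The operator $\mathcal TF=F\circ\Psi-F$ raises the degree. By Lemma \ref{lem:comp}, its norm with respect to $\|\cdot\|_\rho$ is at most $(1+\|\Psi-\id\|_\rho)^r-1\leq1/2$. The finite sum $\Psi^t=\sum_l\binom tl\mathcal T^l\id$ is polynomial in $t$, and for $t\in\N$ it is the $t$-th iterate of $\Psi$. The group law and the symplecticity of $\Psi^t$ are polynomial identities which hold for integer times, hence for all real times. Therefore $\Psi=\phi^1_h$, where
$$
h=\partial_t\Psi^t|_{t=0}=\sum_{l\geq1}\frac{(-1)^{l-1}}l\mathcal T^{l-1}(\Psi-\id)\in\mathfrak g,\qquad\|h\|\lesssim r\rho^2 .
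$$

\emph{Step 2: the cohomological equation.} Let $\nu=\eps^{3/5}$ and $\zeta=\|h\|/\nu$, so that $\zeta\lesssim\eps^{1/60}$. Let $\Pi$ be the projection on the monomials such that $\|m\cdot X\|_\Z\geq\nu$. The map $F\mapsto\Lambda^{-1}F\circ\Lambda$ multiplies each monomial by $e^{2\pi im\cdot X}$. For $\xi\in\Pi\mathfrak g$, let $\chi=\chi(\xi)$ be obtained by dividing each monomial by $e^{2\pi im\cdot X}-1$. By (H1), these operations preserve $\mathfrak g$, and
$$
\Lambda^{-1}\chi\circ\Lambda=\chi+\xi,\qquad\|\chi\|\leq\|\xi\|/(4\nu).
$$
The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:BCH}
\Lambda^{-1}\phi^1_\chi\circ\Lambda\Psi\circ\phi_\chi^{-1}=\phi^1_{\chi+\xi}\circ\phi_h^1\circ\phi^1_{-\chi}=\phi^1_Z,\qquad Z=\xi+h+\mathcal E(\chi,\xi).
\end{equation}
Here $\mathcal E$ is a sum of iterated brackets of $\chi,\xi,h$ of lengths $l\geq2$, and the moduli of the coefficients of length $l$ add up to at most $C^l$, with $C$ universal. Every nonzero bracket contains $\xi$ or $h$. So, in the region $\|\chi\|\leq\zeta$, $\|\xi\|\leq2\|h\|$, we have
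$$
\|\mathcal E(\chi,\xi)\|\lesssim\zeta\|h\|,\qquad\|\mathcal E(\chi,\xi)-\mathcal E(\chi',\xi')\|\lesssim\|h\|\|\chi-\chi'\|+\zeta\|\xi-\xi'\| .
$$
It follows that $\xi\mapsto-\Pi\big(h+\mathcal E(\chi(\xi),\xi)\big)$ maps the ball $\|\xi\|\leq2\|h\|$ of $\Pi\mathfrak g$ into itself, with Lipschitz constant $O(\zeta)$. At its fixed point we have $\Pi Z=0$, $\|Z\|\leq2\|h\|$ and $\|\chi\|\leq\zeta$. This proves (a).

\emph{Step 3: the remainder.} We now keep all degrees. The bounds \eqref{eq:equiv} follow from \eqref{eq:flow} and Lemma \ref{lem:tame}, applied to $\phi_\chi^{1}$ and $\phi_\chi^{-1}$. By \eqref{eq:BCH}, the series $\mathcal R=\tau\circ\Lambda\Psi-\Lambda\phi^1_Z\circ\tau$ has only degrees $>r$. By \eqref{eq:flow} and Lemma \ref{lem:comp}, $\|\mathcal R\|_{\rho/2}\leq3$. Since $4\eps^{9/10}/\rho\leq\eps^{1/2}$, Lemma \ref{lem:tame} gives \eqref{eq:rem}.
\end{proof}

\section{Proof of the main results}

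\subsection{Non-resonant potentials}
Let $\mathcal M$ be the set of finitely supported $m\in\Z^\N$ such that $\sum_jm_j=0$. For $m\neq0$, let $j_m$ be the largest index in its support. We set
$$
|m|_a=\sum_ja_j|m_j|,\qquad\mathcal C(R)=\#\{m\in\mathcal M\ :\ |m|_a\leq R\}.
$$
This number is finite, because $m_0$ is determined by the other entries. Our first non-resonance condition is that, for some $\gamma>0$,
\begin{equation}\label{eq:NR1}
\|m\cdot X\|_\Z\geq\gamma\,\beta_{j_m}\,\mathcal C(|m|_a)^{-2}\qquad\text{for all }m\in\mathcal M\setminus\{0\}.
\end{equation}

\begin{definition}[the set $\mathcal V$]
The set $\mathcal V$ consists of the multipliers \eqref{eq:V}, with $a_j=j$ and $\beta_j=\beta$ for some $\beta\in(0,1]$, for which there is $\gamma>0$ such that \eqref{eq:NR1} holds and
\begin{equation}\label{eq:NR2}
\|m\cdot X\|_\Z\geq\gamma\beta\,(60K)^{-q-2}
\end{equation}
for all integers $q,K\geq1$ and all $m\in\mathcal M\setminus\{0\}$ which are supported in $[0,qK]\cup[j_m-2qK,j_m]$ and satisfy $\sum_j|m_j|\leq q$.
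\end{definition}

The point of \eqref{eq:NR2} is that the lower bound does not depend on $j_m$.

\begin{lemma}\label{lem:NR}
If the $X_j$ are independent and uniformly distributed in $[0,\beta_j]$, then almost surely \eqref{eq:NR1} holds for some $\gamma>0$. Moreover, for every $\beta\in(0,1]$, $\mathcal V$ contains a multiplier with values in $[0,\beta]$.
\end{lemma}

\begin{proof}
Fix $m\neq0$ and the values $X_j$, $j<j_m$. The set of $X_{j_m}\in[0,1]$ such that $\|m\cdot X\|_\Z<x$ has measure at most $2x$. If we list $\mathcal M$ by increasing values of $|m|_a$, the $l$-th vector satisfies $\mathcal C(|m|_a)\geq l$. Thus $\sum_m\mathcal C(|m|_a)^{-2}\leq2$, and \eqref{eq:NR1} fails with probability at most $4\gamma$. This proves the first claim.

For the second one we take $\gamma=1/10$ and choose $X_0,X_1,\dots$ successively. The value $X_j$ has to satisfy the conditions with $j_m=j$. For given $j,q,K$, the vectors $m$ in \eqref{eq:NR2} are supported in a fixed set of at most $3qK+2$ indices. Their number is thus at most
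$$
\binom{6qK+4+q}q\leq(30K)^q .
$$
So \eqref{eq:NR1} and \eqref{eq:NR2} exclude a set of values of $X_j$ of measure at most
$$
2\gamma\beta\Big(2+\sum_{q,K\geq1}2^{-q}(60K)^{-2}\Big)<\beta ,
$$
and an admissible $X_j\in[0,\beta]$ exists.
\end{proof}

\begin{remark}\label{rem:pigeon}
For any $X$ and $R\geq a_1$, the pigeonhole principle gives $m\neq0$ with $|m|_a\leq2R$ and $\|m\cdot X\|_\Z\leq1/\mathcal C(R)$. For dyadic blocks $\mathcal C(R)\geq2^{\lfloor\sqrt R\rfloor}$. Hence no choice of $X$ keeps these divisors above a power of $\eps$ beyond $R\simeq|\log\eps|^2$. In this sense the time in Theorem \ref{th-random}(i) is the limit of the method.
\end{remark}

\subsection{Smallness of the resonant vector field}
Let $Z$ be given by Theorem \ref{thm:NF}. We write $Z=Z^0+Z^1$, where $Z^0$ collects the monomials of charge zero. Both parts are Hamiltonian by (H1).

In this subsection we are in the subcritical case. Condition \eqref{eq:NR1} is useless for very high blocks, so we switch there to a Lipschitz weight, as in \cite{BG25}. Given an integer $R$ and $s\geq0$, we set $n_*=\lfloor R/4\rfloor$, $N=2^{n_*}$ and, for $k\in B_n$,
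\begin{equation}\label{eq:g}
g_s=g^{\rm low}+g^{\rm high},\qquad g^{\rm low}(k)=4^{s\,a_{j(\min(n,n_*))}},\qquad g^{\rm high}(k)=(|k|^{2s}-N^{2s})_+ .
\end{equation}

\begin{proposition}\label{prop:res}
There are $\delta_0\in(0,1]$ and $R_0\geq4$, depending only on $d,p,s_1$, with the following property. Assume that $R\geq\max(R_0,r)$ and that all the charges of $Z^1$ satisfy $|m|_a>R$. If $v\in H^s$ and $\|v\|_{H^{s_1}}\leq\rho/2$, then
$$
|(g_sv,Z(v))|\lesssim_s2^{-\delta_0R}\|v\|_{H^s}^2 .
$$
\end{proposition}

\begin{proof}
Let $\psi(k)=\min(1,(|k|/N-1)_+)$. Since $g^{\rm low}$ is constant on each group, (H2) gives
$$
(g_sv,Z(v))=((1-\psi)g^{\rm low}v,Z^1(v))+(\psi g^{\rm low}v,Z^1(v))+(g^{\rm high}v,Z(v)).
$$
The first term involves only outputs $n\leq n_*$. By \eqref{eq:sumn}, the corresponding monomials satisfy $R<|m|_a\leq2n+\cost$, hence $\cost>R/2$. By Lemma \ref{lem:tame}, this term is $O_s(2^{-\eta R/4}\|v\|_{H^s}^2)$.

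The other two terms have the form $(\varphi v,F(v))$. Here $F$ is Hamiltonian, of degree at most $r$, with $\|F\|_\rho\leq1$. The real multiplier $\varphi$ vanishes for $|k|\leq N$ and satisfies
$$
|\varphi(k)|\leq|k|^{2s},\qquad\quad|\varphi(k)-\varphi(k')|\lesssim_s|k-k'|\,|k|^{2s-1}\quad\text{if }0<|k-k'|\leq|k|/2 .
$$
Let $D=\lfloor n_*/(4d+4)\rfloor$. If $R_0$ is large, then $r\leq2^D$. We set $v'=\sum_{n\leq D}P_nv$ and
$$
A_{k,k'}=\partial_{u_{k'}}F_k(v')=i\,\partial_{u_{k'}}\partial_{\overline{u_k}}H(v').
$$
This matrix is skew-Hermitian because $H$ is real. By translation invariance, $A_{k,k'}=0$ unless $|k-k'|\leq M:=2^{2D+1}$. Note that $M^{d+1}\lesssim N^{1/2}$; in particular $\varphi Av'=0$. For $|k'|\geq N/2$, the frequency $k'$ belongs to the largest input, so the definition of $W$ gives
$$
|A_{k,k'}|\leq\sum_qq|F|_q\|v\|_{H^{s_1}}^{q-1}\lesssim1 .
$$

Now $A(v-v')$ is the sum of the monomials of $F(v)$ which have exactly one input larger than $D$, located in an odd slot. Since $n_*>2D$, every monomial with output $n\geq n_*$ and cost $\leq D$ is of this type. So Lemma \ref{lem:tame} yields
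$$
|(\varphi v,F(v))-(\varphi v,Av)|\lesssim_s2^{-\eta D/2}\|v\|_{H^s}^2 .
$$
Finally, by skew-symmetry and Schur's test,
$$
2|(\varphi v,Av)|=\Big|\sum_{k,k'}(\varphi(k)-\varphi(k'))A_{k,k'}\overline{v_k}v_{k'}\Big|\lesssim_s\frac{M^{d+1}}N\|v\|_{H^s}^2\lesssim N^{-1/2}\|v\|_{H^s}^2 .
$$
Both $D$ and $\log_2N$ are comparable to $R$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{th-main} and \ref{th-random}}
We write $\ell=|\log\eps|$ and assume that $\eps$ is small, independently of $s$. Since $V$ is even, $\overline u(-t)$ solves \eqref{NLS} whenever $u$ does, so we consider only $t\geq0$. From now on the constants may also depend on $(a_j)$.

We are going to choose $s_1$, the order $r$ in Theorem \ref{thm:NF}, numbers $\omega\geq\eps^{r/2}$ and $T$, and weights $g_s$, such that
\begin{gather}
|(g_sv,Z(v))|\lesssim_s\omega\|v\|_{H^s}^2\qquad\text{if }\|v\|_{H^{s_1}}\leq\rho/2,\label{eq:W1}\\
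\omega T\langle k\rangle^{2s}\lesssim_sg_s(k)\lesssim\langle k\rangle^{2s},\qquad\quad\langle k\rangle^{2s_1}\lesssim g_{s_0}(k).\label{eq:W2}
\end{gather}

\subsubsection{Parameters in the critical case}
Let $V\in\mathcal V$ and $s_1=s_0=s_c$. Let $r$ be the smallest odd integer larger than $\ell/(2\log\ell)$, and set
$$
K=\lceil2\ell/\eta\rceil,\qquad D=(r+1)K,\qquad\omega=T^{-1}=\eps^{r/2},\qquad g_s=4^{sn}\text{ on }B_n .
$$
Then \eqref{eq:W2} is clear, and $T\geq\exp(\ell^2/(4\log\ell))$. Consider a monomial of degree $\leq r$, output $n$, cost $\leq D$ and charge $m\neq0$. The support of $m$ lies in $[0,D]\cup[n-D,n+D]$, hence in $[0,D]\cup[j_m-2D,j_m]$. By \eqref{eq:NR2} with $q=r+1$,
$$
\|m\cdot X\|_\Z\geq\gamma\beta(60K)^{-r-3}=\eps^{1/2+o(1)}\geq\eps^{3/5}.
$$
So all the monomials of $Z^1$ have cost $>D$. Since $2^{-\eta D/2}\leq\omega$, \eqref{eq:W1} follows from (H2) and Lemma \ref{lem:tame}.

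\subsubsection{Parameters in the subcritical case}
Let $s_0>\max(s_c,0)$, and let $s_1$ be the midpoint of these two numbers. We assume only \eqref{eq:NR1} and $a_{j+1}/a_j\to1$. By Lemma \ref{lem:NR}, this covers Theorem \ref{th-random} and the rest of Theorem \ref{th-main}. Let $R_\eps$ be the largest integer $R$ such that
\begin{equation}\label{eq:Reps}
R\,\mathcal C(R)\leq\beta_{j(R)}\,\eps^{-1/20}.
\end{equation}
It tends to infinity as $\eps\to0$. Take any integer $R\in[R_0,R_\eps]$. Let $r\in\{R-1,R\}$ be odd, let $g_s$ be given by \eqref{eq:g}, and set
$$
\omega=2^{-\delta_0R},\qquad T=2^{\delta_0R/2}.
$$
Then $3\leq r\leq\eps^{-1/20}$ and $\eps^{r/2}\leq\omega$. If $m\neq0$ and $|m|_a\leq R$, then $j_m\leq j(R)$, so \eqref{eq:NR1} and \eqref{eq:Reps} give $\|m\cdot X\|_\Z\geq\gamma\eps^{1/10}\geq\eps^{3/5}$. Hence Proposition \ref{prop:res} applies and gives \eqref{eq:W1}.

Let $\lambda_R=\max_{n\leq R}(n-a_{j(n)})$. Since $a_{j+1}/a_j\to1$, we have $n-a_{j(n)}=o(n)$ and $\lambda_R=o(R)$. We have $g_0=1$. For $s>0$ we bound $g_s$ from below by $g^{\rm low}$ when $|k|<2N$ and by $g^{\rm high}$ otherwise. Uniformly in $R$, this gives
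\begin{equation}\label{eq:lower}
g_s(k)\gtrsim_s4^{-s\lambda_R}\langle k\rangle^{2s},\qquad\quad g_s(k)\gtrsim_{s,\theta}\langle k\rangle^{2(s-\theta)}\quad(\theta>0).
\end{equation}
These bounds imply \eqref{eq:W2}.

\subsubsection{The bootstrap}
We treat both cases together. Let $s\geq0$ be such that $u^{(0)}\in H^s$, and set $\mathcal N_s(v)=(g_sv,v)$. Let $l\leq T$ be an integer. Assume that $u$ exists on $[0,2\pi l]$ and that
\begin{equation}\label{eq:boot}
\|u(2\pi l')\|_{H^{s_1}}\leq\eps^{9/10}\qquad\text{for all integers }0\leq l'\leq l .
\end{equation}
This is true for $l=0$. We set $v^{l'}=\tau(u(2\pi l'))$. Along the flow of $Z$, the derivative of $\mathcal N_s$ is $2(g_sv,Z(v))$, and $\Lambda$ preserves $\mathcal N_s$. So Proposition \ref{prop:period}, Theorem \ref{thm:NF}(b), \eqref{eq:W1} and \eqref{eq:W2} give, for $l'<l$,
$$
\mathcal N_s(v^{l'+1})-\mathcal N_s(v^{l'})\lesssim_s(\omega+\eps^{r/2})\|v^{l'}\|_{H^s}^2\lesssim_sT^{-1}\mathcal N_s(v^{l'}).
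$$
Since $l\leq T$, it follows that
\begin{equation}\label{eq:final}
\mathcal N_s(v^l)\lesssim_s\mathcal N_s(v^0)\lesssim_s\|u^{(0)}\|_{H^s}^2 .
\end{equation}
Taking $s=s_0$ and using \eqref{eq:equiv} and \eqref{eq:W2}, we get $\|u(2\pi l)\|_{H^{s_1}}\lesssim\eps$. By Proposition \ref{prop:period}, $u$ extends to $[0,2\pi(l+1)]$ and $\|u(2\pi(l+1))\|_{H^{s_1}}\lesssim\eps$. For small $\eps$, this proves \eqref{eq:boot} at the rank $l+1$.

By induction, $u$ exists on $[0,T]$ and \eqref{eq:final} holds for all $l\leq T$. Proposition \ref{prop:period}, applied on each period, gives uniqueness, continuity in $H^s$, and the control of the norms between two multiples of $2\pi$.

In the critical case, and when $a_j=Lj$ (so that $\lambda_R\leq L$), $\mathcal N_s$ is equivalent to $\|\cdot\|_{H^s}^2$. Then \eqref{eq:final} and \eqref{eq:equiv} give \eqref{eq:main}. In case (iii), given $t\leq2^{\delta_0R_\eps/2}$, we use the smallest $R\geq R_0$ such that $2^{\delta_0R/2}\geq t$. Then $2^{s\lambda_R}\lesssim_{s,\theta}\langle t\rangle^\theta$, and \eqref{eq:loss} follows from \eqref{eq:final} and \eqref{eq:lower}.

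\subsubsection{Computation of the times}
In the subcritical case we have reached the time $2^{\delta_0R_\eps/2}$, where $\delta_0$ depends only on $d,p,s_0$. It remains to bound $R_\eps$ from below. If $a_j=Lj$, then for all $x>0$,
$$
\log\mathcal C(R)\leq xR+\sum_{j\geq1}\log\frac{1+e^{-xLj}}{1-e^{-xLj}}\leq xR+\frac1{xL}\int_0^\infty\log\frac{1+e^{-y}}{1-e^{-y}}\,\dd y=xR+\frac{\pi^2}{4xL}.
$$
Optimizing in $x$ gives $\log\mathcal C(R)\leq\pi\sqrt{R/L}$. For small $\eps$ we deduce the following.
\begin{enumerate}[(i)]
\item We have $\log(R\,\mathcal C(R)/\beta_{j(R)})\leq(\pi+1)\sqrt{R/L}+\log R+O(1)$, so $R_\eps\geq10^{-4}L\ell^2$. With $L=1$, this also covers $V\in\mathcal V$.
\item The same quantity is at most $\alpha R\log2+o(R)$, so $R_\eps\geq\ell/(20\alpha)$.
\item Here $j(R)\lesssim\log R\,\log\log R$ for large $R$, and $\mathcal C(R)\leq(2R+1)^{j(R)}$. The same quantity is thus $O((\log R)^2\log\log R)$, so $\log R_\eps\gtrsim\sqrt{\ell/\log\ell}$.
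\end{enumerate}
This completes the proof of both theorems.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Fix a real nonzero $f\in C_c^\infty(\R^d)$ and $\alpha\in(\frac1p,\frac d2-s_0)$. For large $N$, the datum $u(0,x)=N^\alpha f(Nx)$ satisfies $\|u(0)\|_{H^{s_0}}=O(N^{\alpha+s_0-d/2})=o(1)$. On $(\R/2\pi N\Z)^d$, the function $U(t,y)=N^{-\alpha}u(N^{-2p\alpha}t,y/N)$ solves
$$
i\partial_tU=N^{-2p\alpha}(-N^2\Delta+V_N)U+\sigma|U|^{2p}U,\qquad U(0)=f,
$$
where $V_N$ is a real Fourier multiplier bounded by $\|V\|_{\ell^\infty}$. Fix an integer $b>d/2$. The linear flow is unitary on $H^b$, and $H^b$ is an algebra, uniformly in $N$. On any fixed interval $[0,t]$, the function $U_0(t)=fe^{-i\sigma tf^{2p}}$ solves the equation up to an error $O(N^{2-2p\alpha})=o(1)$ in $H^b$. By Gr\"onwall's lemma, $U$ exists on this interval for large $N$, and $U-U_0\to0$ in $H^b$. Therefore
$$
\frac{\|u(N^{-2p\alpha}t)\|_{H^1}}{\|u(0)\|_{H^1}}\ \underset{N\to\infty}{\longrightarrow}\ \frac{\|\nabla U_0(t)\|_{L^2}}{\|\nabla f\|_{L^2}} .
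$$
The right-hand side tends to infinity with $t$, and a diagonal argument concludes the proof.\qed

\begin{thebibliography}{CKSTT}

\bibitem[BG06]{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem[BFG88]{BFG88} G. Benettin, J. Fr\"ohlich, A. Giorgilli, \emph{A Nekhoroshev-type theorem for Hamiltonian systems with infinitely many degrees of freedom}, Comm. Math. Phys. 119 (1988), 95--108.

\bibitem[BeGi94]{BeGi} G. Benettin, A. Giorgilli, \emph{On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms}, J. Stat. Phys. 74 (1994), 1117--1143.

\bibitem[BG25]{BG25} J. Bernier, B. Gr\'ebert, \emph{Almost global existence for some nonlinear Schr\"odinger equations on $\T^d$ in low regularity}, Ann. Inst. Fourier 75 (2025); arXiv:2203.05799.

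\bibitem[BGR23]{BGR} J. Bernier, B. Gr\'ebert, T. Robert, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\T)$}, arXiv:2305.05236.

\bibitem[BMP20]{BMP20} L. Biasco, J. E. Massetti, M. Procesi, \emph{An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS}, Comm. Math. Phys. 375 (2020), 2089--2153.

\bibitem[Bou04a]{Bou04a} J. Bourgain, \emph{A remark on normal forms and the ``I-method'' for periodic NLS}, J. Anal. Math. 94 (2004), 125--157.

\bibitem[Bou04b]{Bou04b} J. Bourgain, \emph{Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations}, Ergodic Theory Dynam. Systems 24 (2004), 1331--1357.

\bibitem[Bou05]{Bou05} J. Bourgain, \emph{On invariant tori of full dimension for 1D periodic NLS}, J. Funct. Anal. 229 (2005), 62--94.

\bibitem[BD15]{BD} J. Bourgain, C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

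\bibitem[Che26]{Chen} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem[CCT03]{CCT} M. Christ, J. Colliander, T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem[CKSTT]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem[FG13]{FG13} E. Faou, B. Gr\'ebert, \emph{A Nekhoroshev-type theorem for the nonlinear Schr\"odinger equation on the torus}, Anal. PDE 6 (2013), 1243--1262.

\bibitem[FGP08]{FGP} E. Faou, B. Gr\'ebert, E. Paturel, \emph{Birkhoff normal form and splitting methods for semi linear Hamiltonian PDEs. Part II: Abstract splitting}, arXiv:0811.4081.

\bibitem[Gua14]{Gua14} M. Guardia, \emph{Growth of Sobolev norms in the cubic nonlinear Schr\"odinger equation with a convolution potential}, Comm. Math. Phys. 329 (2014), 405--434.

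\bibitem[HTT11]{HTT} S. Herr, D. Tataru, N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. 159 (2011), 329--349.

\bibitem[KV16]{KV} R. Killip, M. Vi\c san, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. 23 (2016), 445--472.

\bibitem[KK24]{KK} B. Kwak, S. Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, arXiv:2411.17147.

\bibitem[Wan12]{Wang} Y. Wang, \emph{Periodic nonlinear Schr\"odinger equation in critical $H^s(\T^n)$ spaces}, arXiv:1203.6738.

\bibitem[YL26]{YL} B. Yu, Y. Li, \emph{Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle}, arXiv:2610.29307.

\bibitem[Zhu26]{Zhu} X. Zhu, \emph{Polynomial upper bounds on Sobolev norms for the 4D energy-critical NLS on irrational tori: the small-energy case}, arXiv:2612.00977.

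\end{thebibliography}

\end{document}
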